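\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{bm,amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rH}{{\rm H}}
\newcommand{\rL}{{\rm L}}

\begin{document}

\title{Identifying the spin of ultralight dark matter of unknown polarization\\ with two gravitational wave detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing methods for finding the spin of ultralight dark matter (ULDM) with ground-based interferometers assume a model of its velocities and polarizations. We show that one linear combination of the day-averaged auto- and cross-powers of the two LIGO detectors separates spin-2 from spin-0 and spin-1 for every polarization state and every shape of the velocity distribution. For typical halo speeds the separation holds from 10 Hz to 1.9 kHz, and its low-frequency threshold is optimal for day-averaged powers. We also show that the orbital motion of the Earth breaks the degeneracy between a scalar and a longitudinal vector. One annual harmonic of the finite-time traveling signal measures the dark matter flux through the ecliptic for spin-0, whereas for spin-1 it can arise only from solar focusing. In the standard halo its magnitude is at least 0.044 for spin-0 and at most 0.015 for spin-1 of any polarization.
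\end{abstract}

\maketitle

\section{Introduction}

Neither the mass nor the spin of dark matter is known. A boson with a mass of $10^{-14}$--$10^{-11}$ eV would form a classical field oscillating in the band of ground-based gravitational wave detectors. Such ultralight dark matter (ULDM) can move the mirrors whether it has spin 0~\cite{MS}, spin 1~\cite{Pierce,Mor21} or spin 2~\cite{Armaleo}, and recent LIGO data have been searched for fields of all three spins~\cite{LVK}. After a detection, one would have to decide which had been found.

Manita, Takeda, Aoki, Fujita and Mukohyama~\cite{Manita} observed that the finite-time traveling effect gives spin-0 and spin-1 signals their own overlap reduction function (ORF). For an isotropic ensemble of waves, they showed that cross-correlations among three detectors separate spin-2 from the lower spins. Their method separates spin-0 from spin-1 only near one mass, and not at all if the vector is longitudinal. Other proposals use Wiener filters built from model signals~\cite{Miller}, or sidereal sidebands, which are visible below about 30 Hz~\cite{Delgado}. The signal covariance for a given distribution of velocities and polarizations was derived in Ref.~\cite{Mor25}. In networks of vector sensors, the anisotropy caused by the dark matter wind distinguishes a scalar gradient from an unpolarized vector~\cite{Chen}.

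These spin tests need the polarization statistics as an input. Structure formation tends to equalize longitudinal and transverse modes~\cite{Amaral}, but a polarization fixed in space is also a standard scenario~\cite{Caputo}. The choice matters. We shall see that the Hanford--Livingston ORF of a vector, which is $-0.03$ without polarization, can lie anywhere between $-0.44$ and $1$.

Here we construct two tests that do not need this input and use only the two LIGO detectors. The first separates spin-2 from spin-0 and spin-1. Its only assumption on the velocity distribution is a bound on average speeds, and it includes the spatial displacement of the mirrors, which imitates a spin-2 signal. The second separates spin-0 from spin-1, longitudinal vectors included, through their different behavior under the boost by the Earth's orbital velocity. It requires a dark matter wind and a bound on solar focusing. Both tests use the excess power in each detector as well as the cross-power. Existing pipelines measure both quantities~\cite{LVK}.

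Section~\ref{sec:signal} collects the detector responses, and Sec.~\ref{sec:corr} averages their correlations over a day. Section~\ref{sec:orf} gives the exact range of the ORF for each spin. The two tests are derived in Sec.~\ref{sec:spin}, and their limitations are discussed in Sec.~\ref{sec:summary}. Longer calculations are in the appendices. We set $c=\hbar=1$, and write $m$ for the ULDM mass and $f=m/2\pi$.

\section{ULDM signals in gravitational wave detectors}
\label{sec:signal}

We adopt the three interactions of Ref.~\cite{Manita}. The field is a sum of nonrelativistic plane waves with independent random phases. Each wave has its own amplitude, its own complex polarization, and its own velocity $\bm w$ relative to the Earth. No relation among these is assumed. For a detector with arms of length $L$ along $\hat{\bm X}$ and $\hat{\bm Y}$, define
\begin{equation}
 D^i=\hat X^i-\hat Y^i,\qquad T^{ij}=\hat X^i\hat X^j-\hat Y^i\hat Y^j .
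\end{equation}
We drop relative corrections of order $w^2$ and $mLw$, and the rotational speed of the sites compared with $w$. These are of order $10^{-3}$ or less.

\subsection{Spin-2 ULDM Signal}

A spin-2 wave acts as a metric perturbation. Its complex strain amplitude is
\begin{equation}
 h=T^{ij}\Phi_{ij},\label{h2}
\end{equation}
where $\Phi$ is an arbitrary complex symmetric traceless tensor that includes the coupling constant.

\subsection{Spin-1 ULDM Signal}

A spin-1 wave displaces a mirror at $\bm x$ by $\bm\xi\,e^{im\bm w\cdot\bm x-i\omega t}$, where $\omega\simeq m$ and $\bm\xi$ is proportional to the dark electric field. Light meets the input mirror at times $t-2L$ and $t$, and the end mirror at $t-L$. The round trip in the first arm therefore changes with amplitude $2(\hat{\bm X}\cdot\bm\xi)(e^{imL\bm w\cdot\hat{\bm X}}-\cos mL)$. Expanding to first order in $\bm w$, subtracting the second arm and dividing by $2L$ gives
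\begin{equation}
 h=D^i\ve_i+iT^{ij}q_i\ve_j,\qquad \bm q=\kappa\bm w,\qquad
 \kappa=\frac{mL}{1-\cos mL}\simeq\frac{2}{mL},\label{h1}
\end{equation}
with $\bm\ve=(1-\cos mL)\bm\xi/L$. The first term is the finite-time traveling effect. The second is the spatial displacement, and it has the spin-2 form \eqref{h2}. For $L=4$ km,
\begin{equation}
 q=0.286\left(\frac{w}{360\,{\rm km/s}}\right)\left(\frac{100\,{\rm Hz}}{f}\right).\label{qnum}
\end{equation}
The speed 360 km/s is approximately the rms speed of the standard halo as seen from the Earth.

\subsection{Spin-0 ULDM Signal}

A scalar $\phi$ accelerates a mirror along the gradient of $\phi$ in the mirror's rest frame. Equation~\eqref{h1} thus applies with
\begin{equation}
 \bm\ve\propto\phi\,\bm w .\label{h0}
\end{equation}
If the detector gains a velocity $\bm u$, this vector becomes proportional to $\phi\,(\bm w-\bm u)$. For spin-1, the same boost changes $\bm\ve$ only at relative order $uw\sim10^{-7}$, because the dark magnetic field is of order $w$ times the electric field.

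\subsection{Limits of a Single Detector and a Single Epoch}

Two degeneracies hold as long as the velocity of the Earth is treated as constant. First, by Eq.~\eqref{h0}, any spin-0 signal in any network is also the signal of a longitudinal vector.

Second, one detector cannot in general identify the spin. Let all waves travel along the Earth's axis $\hat{\bm z}$, with $\bm\ve\parallel\hat{\bm z}$ or $\Phi_{ij}\propto\hat z_i\hat z_j-\delta_{ij}/3$. Every response is then constant in time. For LIGO, where $D^z$ and $T^{zz}$ are nonzero, the wave amplitudes can be chosen to give the same signal for all three spins. Thus a general test at one epoch needs at least two detectors, and separating spin-0 from spin-1 needs more than one epoch.

\section{Day-averaged correlation analysis}
\label{sec:corr}

Let $I,J\in\{\rH,\rL\}$ label Hanford and Livingston, and let $\varphi$ be the sidereal phase. Because the waves have independent phases, the signal cross-spectrum integrated over the ULDM line is
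\begin{equation}
 C_{IJ}(\varphi)=\sum_{\rm waves}h_Ih_J^*\,e^{im\bm w\cdot(\bm x_I-\bm x_J)} .\label{C}
\end{equation}
The diagonal entries are the powers in excess of the noise. We assume that the distribution of waves is constant over a day in the celestial frame. A bar denotes the uniform average over $\varphi$. The baseline phase in Eq.~\eqref{C} is small. We set it to zero for now and restore it in Sec.~\ref{sec:21}.

Both responses have the form $h=D^i\ve_i+T^{ij}\Phi_{ij}$. For spin-2, $\bm\ve=0$. For spin-0 and spin-1, $\Phi$ is the symmetric traceless part of $iq_i\ve_j$. As is usual for continuous gravitational waves~\cite{JKS}, we split the response into sidereal harmonics. Define
\begin{gather}
 a_0=D^z,\qquad a_1=D^x+iD^y,\nonumber\\
 b_0=T^{zz},\qquad b_1=T^{xz}+iT^{yz},\qquad b_2=T^{xx}-T^{yy}+2iT^{xy}.
\end{gather}
Each is a vector with one entry per detector, and its values are given in Table~\ref{tab}. The rotation of the Earth multiplies $a_k$ and $b_k$ by $e^{ik\varphi}$. Put $\ve_\pm=\ve_x\pm i\ve_y$, $\Phi_{\pm z}=\Phi_{xz}\pm i\Phi_{yz}$ and $\Phi_{\pm\pm}=\Phi_{xx}-\Phi_{yy}\pm2i\Phi_{xy}$. Then $h=\sum_kh^{(k)}e^{ik\varphi}$, where
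\begin{align}
 h^{(0)}&=a_0\ve_z+\tfrac32b_0\Phi_{zz},\nonumber\\
 h^{(1)}&=\tfrac12a_1\ve_-+b_1\Phi_{-z},& h^{(-1)}&=\tfrac12a_1^*\ve_++b_1^*\Phi_{+z},\label{harm}\\
 h^{(2)}&=\tfrac14b_2\Phi_{--},& h^{(-2)}&=\tfrac14b_2^*\Phi_{++}.\nonumber
\end{align}
Different harmonics do not interfere in the average, so
\begin{equation}
 \bar C_{IJ}=\sum_{\rm waves}\sum_{k=-2}^2h_I^{(k)}h_J^{(k)*}.\label{Cbar}
\end{equation}
This holds whether or not the sidebands are resolved in frequency.

\begin{table}
\caption{Response coefficients. They follow from the Earth-fixed arm directions~\cite{Althouse}
$\hat{\bm X}_\rH=(-0.22389,0.79983,0.55690)$,
$\hat{\bm Y}_\rH=(-0.91398,0.02609,-0.40492)$,
$\hat{\bm X}_\rL=(-0.95457,-0.14158,-0.26219)$ and
$\hat{\bm Y}_\rL=(0.29774,-0.48791,-0.82054)$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$x$&$x_\rH$&$x_\rL$&$|x_\rH|^2$&$|x_\rL|^2$&$\re x_\rH x_\rL^*$\\ \hline
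$a_0$&$0.9618$&$0.5584$&$0.92511$&$0.31176$&$0.53704$\\
$a_1$&$0.6901+0.7737i$&$-1.2523+0.3463i$&$1.07489$&$1.68824$&$-0.59624$\\
$b_0$&$0.1462$&$-0.6046$&$0.02137$&$0.36548$&$-0.08837$\\
$b_1$&$-0.4948+0.4560i$&$0.4946-0.3632i$&$0.45274$&$0.37656$&$-0.41034$\\
$b_2$&$-1.4243-0.3105i$&$1.0406+0.5608i$&$2.12494$&$1.39734$&$-1.65618$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Overlap reduction function for arbitrary polarization}
\label{sec:orf}

Consider the triple $(\bar C_{\rH\rH},\bar C_{\rL\rL},\re\bar C_{\rH\rL})$. By Eqs.~\eqref{harm} and \eqref{Cbar}, its possible values for spin-2 are exactly the nonnegative combinations of the rows $b_0,b_1,b_2$ in the last three columns of Table~\ref{tab}. For spin-0 and spin-1 with $q\to0$, they are the nonnegative combinations of the rows $a_0,a_1$.

We look for a plane separating these two convex cones, as one does in constructing entanglement witnesses~\cite{Horodecki}. Define
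\begin{equation}
 \mathcal W=\re\bar C_{\rH\rL}+\alpha\bar C_{\rH\rH}+\beta\bar C_{\rL\rL}=\tr(W\bar C),\qquad
 W=\begin{pmatrix}\alpha&1/2\\1/2&\beta\end{pmatrix},\label{W}
\end{equation}
and write $(x,y)=\sum_{IJ}W_{IJ}x_Iy_J^*$. We fix $\alpha$ and $\beta$ by the two linear conditions $(b_0,b_0)=(b_2,b_2)=0$, which give
\begin{equation}
 \alpha=0.6452,\qquad\beta=0.2041 .
\end{equation}
The remaining rows give
\begin{equation}
 (b_1,b_1)\equiv-2B=-0.04139,\qquad (a_0,a_0)\equiv A_z=1.1975,\qquad (a_1,a_1)\equiv2A_\perp=0.4418.\label{const}
\end{equation}
Hence $\mathcal W\le0$ for every spin-2 state, while $\mathcal W>0$ for every nonzero finite-time traveling signal.

These signs determine the range of the effective ORF $\gamma_{\rm eff}=\re\bar C_{\rH\rL}/(\bar C_{\rH\rH}\bar C_{\rL\rL})^{1/2}$:
\begin{equation}
 -1\le\gamma_{\rm eff}\le-0.726\quad\text{(spin-2)},\qquad
 -0.443\le\gamma_{\rm eff}\le1\quad\text{(spin-0 and spin-1, $q\to0$)}.\label{range}
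\end{equation}
For spin-2, $\mathcal W\le0$ and the inequality of arithmetic and geometric means give $\gamma_{\rm eff}\le-2\sqrt{\alpha\beta}$. Equality holds for the mixture of $b_0$ and $b_2$ with $\alpha\bar C_{\rH\rH}=\beta\bar C_{\rL\rL}$, and $b_0$ alone gives $-1$. For the lower spins, $a_1$ alone gives $-0.443$ and $a_0$ alone gives $1$. Adding $a_0$ to $a_1$ increases all three entries, so it cannot make $\gamma_{\rm eff}$ more negative. All four limits are therefore attained.

Unpolarized fields give the single values $-0.891$ and $-0.030$.\footnote{The first arXiv version of Ref.~\cite{Manita} lists $+0.031$ for the second value. With the arms of Table~\ref{tab}, that is the overlap of the vectors $\hat{\bm X}+\hat{\bm Y}$ rather than $\hat{\bm X}-\hat{\bm Y}$.} Polarization spreads them into intervals, but for the LIGO geometry the intervals do not meet. The ratio $\gamma_{\rm eff}$ is also independent of the amplitude calibration of either detector.

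\section{Distinguishing Spin of ULDM with Two Detectors}
\label{sec:spin}

\subsection{Distinguishing Spin-2 from Spin-1 and Spin-0 ULDM}
\label{sec:21}

At finite $q$ the spatial term can move a spin-1 signal toward the spin-2 cone. Appendix~\ref{app:A} shows that every wave of the form \eqref{h1} satisfies
\begin{equation}
 \sum_k(h^{(k)},h^{(k)})\ge\lambda\left(1-\frac{q^2}{q_*^2}\right)|\bm\ve|^2,\qquad \lambda=0.2077,\quad q_*=3.066.\label{key}
\end{equation}
This holds for all $\bm q$, including $q>q_*$, so it can be summed over any halo. With
\begin{equation}
 E=\sum|\bm\ve|^2,\qquad q_{\rm rms}^2=E^{-1}\sum q^2|\bm\ve|^2,
\end{equation}
we obtain $\mathcal W\ge\lambda(1-q_{\rm rms}^2/q_*^2)E$. For spin-1, $w_{\rm rms}\equiv q_{\rm rms}/\kappa$ is the ordinary rms speed. For spin-0 it is $(\langle w^4\rangle/\langle w^2\rangle)^{1/2}$, about 440 km/s in the standard halo. The same appendix gives
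\begin{equation}
 \tr\bar C\le(1.176+0.767\,q_{\rm rms})^2E.\label{trace}
\end{equation}

We now restore the baseline phase. It leaves $\bar C_{\rH\rH}$ and $\bar C_{\rL\rL}$ unchanged. Since $|e^{i\delta}-1|\le|\delta|$ and $2|h_\rH h_\rL|\le|h_\rH|^2+|h_\rL|^2$, it changes $\bar C_{\rH\rL}$ by at most $\frac12\zeta\tr\bar C$, where
\begin{equation}
 \zeta=md\,w_{\rm p}=0.00756\left(\frac{w_{\rm p}}{360\,{\rm km/s}}\right)\left(\frac f{100\,{\rm Hz}}\right).
\end{equation}
Here $d=3002$ km is the baseline, and $w_{\rm p}$ is the mean speed weighted by each wave's contribution to $\tr\bar C$.

This proves our first result. \emph{For any velocity distribution and any polarization state, the ratio $R=\mathcal W/\tr\bar C$ obeys}
\begin{align}
 R&\le\zeta/2&&\text{for spin-2},\label{R2}\\
 R&\ge\mu-\zeta/2&&\text{for spin-0 and spin-1 with $q_{\rm rms}<q_*$},\label{R1}
\end{align}
\emph{where}
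\begin{equation}
 \mu=\frac{\lambda\,(1-q_{\rm rms}^2/q_*^2)}{(1.176+0.767\,q_{\rm rms})^2}.
\end{equation}
The coupling constant and the dark matter density cancel in $R$.

The two classes are disjoint when $\mu>\zeta$. For all halos with $w_{\rm rms},w_{\rm p}\le360$ km/s, the least favorable values are
\begin{equation}
\begin{array}{c|ccccc}
 f\ [{\rm Hz}]&10&30&100&1000&1900\\ \hline
 \mu&\ 0.0023\ &\ 0.051\ &\ 0.106\ &\ 0.145\ &\ 0.147\\
 \zeta&0.0008&0.002&0.008&0.076&\ 0.144
\end{array}
\end{equation}
Since $\ln(\mu/\zeta)$ is concave in $\ln f$, the separation holds throughout 10 Hz--1.9 kHz. This is nearly the whole band searched in Ref.~\cite{LVK}. If we assume only $w\le830$ km/s, which covers matter bound to the Galaxy, the same calculation gives 25--750 Hz.

The condition $q_{\rm rms}<q_*$ is equivalent to
\begin{equation}
 f>9.3\,{\rm Hz}\left(\frac{w_{\rm rms}}{360\,{\rm km/s}}\right).\label{fstar}
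\end{equation}
At this frequency the baseline phase is below $10^{-3}$ for such speeds. When it is neglected, the threshold is optimal. Appendix~\ref{app:A} gives a spin-1 state with $q_{\rm rms}=q_*$ whose entire complex matrix $\bar C$ equals that of a spin-2 state. No function of $\bar C$, linear or not, can therefore work at a lower frequency for all states.

\subsection{Distinguishing Spin-1 from Spin-0 ULDM}
\label{sec:10}

Annual modulation of a scalar gradient is a known effect~\cite{Gramolin}, and annual modulation has been proposed for identifying velocity-dependent couplings of particle dark matter~\cite{Witte}. We need a component of it that a polarized vector cannot imitate, even though solar focusing modulates a vector signal too~\cite{Kim,Ge}.

We first keep only the finite-time traveling signal and omit the baseline phase. Then
\begin{equation}
 \re C_{IJ}=D_I^iD_J^jP_{ij},\qquad P_{ij}=\re\sum_{\rm waves}\ve_i\ve_j^* .
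\end{equation}
We take the Earth's orbit to be circular, with phase $\theta$, radial direction $\hat{\bm r}(\theta)$ and velocity $u\,\hat{\bm e}(\theta)$, where $u=29.8$ km/s. With $\hat{\bm n}$ the ecliptic pole, define
\begin{equation}
 \Lambda=\frac{\langle\hat n^iP_{ij}\hat e^j\rangle_\theta}{\langle\tr P\rangle_\theta}.\label{Lambda}
\end{equation}
Appendix~\ref{app:C} expresses the numerator and denominator explicitly in terms of Hanford and Livingston data.

Far from the Sun, let the halo be homogeneous and stationary, with a normalized velocity distribution $p(\bm v)$ in the solar frame. We treat the Sun as a point mass and propagate the waves along rays. A flow with asymptotic velocity $\bm v$ then reaches the Earth as two flows. By Eqs.~(3.8) and (3.9) of Ref.~\cite{SW}, their relative densities and velocities are
\begin{equation}
 \nu_\pm=\frac{(y\pm1)^2}{4y},\qquad
 \bm v_\pm=\frac{1\pm y}2\,\bm v+\frac{1\mp y}2\,v\,\hat{\bm r},\qquad
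 y=\sqrt{1+\frac{4u^2}{v^2(1-\hat{\bm v}\cdot\hat{\bm r})}} .\label{flows}
\end{equation}
They satisfy $|\bm v_\pm|^2=v^2+2u^2$ and $N\equiv\nu_++\nu_-=(y+y^{-1})/2\ge1$. Below, $\langle\cdots\rangle$ is the average over $p(\bm v)$ and $\theta$, and $v_n=\bm v\cdot\hat{\bm n}$. The mean overdensity along the orbit is $F=\langle N-1\rangle$.

A reflection symmetry removes the unwanted terms. Fix $\bm v$ and measure $\theta$ from its projection on the ecliptic. Then $y$ is even in $\theta$ and $\bm v\cdot\hat{\bm e}$ is odd. Hence
\begin{equation}
 \big\langle\psi(y,\bm v)\;\bm v\cdot\hat{\bm e}\big\rangle=0\label{odd}
\end{equation}
for any function $\psi$ for which the average exists.

For spin-0, Eq.~\eqref{h0} gives $P_{ij}\propto\int d^3v\,p\sum_\pm\nu_\pm w_{\pm i}w_{\pm j}$, with $\bm w_\pm=\bm v_\pm-u\hat{\bm e}$. Since $\hat{\bm r}$, $\hat{\bm e}$ and $\hat{\bm n}$ are orthogonal,
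\begin{equation}
 \hat{\bm n}\cdot\bm w_\pm=\frac{1\pm y}2v_n,\qquad
 \hat{\bm e}\cdot\bm w_\pm=\frac{1\pm y}2\,\bm v\cdot\hat{\bm e}-u,\qquad
 w_\pm^2=v^2+3u^2-(1\pm y)u\,\bm v\cdot\hat{\bm e}.
\end{equation}
Every term containing $\bm v\cdot\hat{\bm e}$ drops out of $\Lambda$ by Eq.~\eqref{odd}. Using $\sum_\pm\nu_\pm(1\pm y)=N+y$, we find
\begin{equation}
 \Lambda=-\,\frac{u\,\langle v_n(N+y)/2\rangle}{\langle N(v^2+3u^2)\rangle}\qquad\text{for spin-0}.\label{L0}
\end{equation}
The average in the numerator is the mean flux through the ecliptic at the Earth, per unit asymptotic density.

For spin-1, each Cartesian component of the nonrelativistic field obeys the same Schr\"odinger equation~\cite{Jain}, so the polarization is constant along a ray. Let $\varrho(\bm v)$ be an arbitrary $3\times3$ polarization density matrix. Then $P\propto\int d^3v\,p\,N\re\varrho$. Since $\langle\hat{\bm e}\rangle_\theta=0$,
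\begin{equation}
 \Lambda=\frac{\langle(N-1)\,\hat n^i\hat e^j\re\varrho_{ij}\rangle}{1+F}.
\end{equation}
Positivity and unit trace imply $|\hat n^i\hat e^j\varrho_{ij}|\le\frac12$. Together with $N\ge1$, this gives
\begin{equation}
 |\Lambda|\le\frac F{2(1+F)}\qquad\text{for spin-1}.\label{L1}
\end{equation}
If $\varrho$ is any velocity-dependent mixture of helicity states in the solar frame, then $\re\varrho_{ij}$ is a combination of $\delta_{ij}$ and $\hat v_i\hat v_j$. In that case Eq.~\eqref{odd} gives $\Lambda=0$ exactly, however strong the focusing. This includes unpolarized vectors and vectors that are longitudinal in that frame.

Equations~\eqref{L0} and \eqref{L1} are our second result. They hold for any $p(\bm v)$ with finite moments and to all orders in solar gravity. For the standard halo, take
\begin{equation}
 p=(\pi v_0^2)^{-3/2}e^{-|\bm v-\bm V|^2/v_0^2},\qquad (v_0,\,V,\,|V_n|)=(220,\,232,\,200)\ {\rm km/s}.\label{shm}
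\end{equation}
Appendix~\ref{app:B} proves that $F<0.03$ and that
\begin{equation}
 |\Lambda|\ge0.044\quad\text{(spin-0)},\qquad|\Lambda|\le0.015\quad\text{(spin-1, any polarization)}.\label{gap}
\end{equation}

The spatial term and the baseline phase affect the numerator of $\Lambda$ only through their annual variation. Appendix~\ref{app:C} estimates this to lowest order for straight trajectories:
\begin{equation}
 |\delta\Lambda|\lesssim1.4\,\kappa u\,(1+q_{\rm rms})+1.3\,mdu\quad\text{(spin-1)},\qquad
 |\delta\Lambda|\lesssim2.8\,\kappa u\,q_{\rm rms}\quad\text{(spin-0)}.\label{err}
\end{equation}
Here $\kappa u=0.024\,(100\,{\rm Hz}/f)$ and $mdu=6.3\times10^{-4}\,(f/100\,{\rm Hz})$. From 300 Hz to 2 kHz the two shifts add up to less than 0.02, compared with the gap of 0.029 in Eq.~\eqref{gap}. Without circular polarization only the terms containing $q_{\rm rms}$ remain, and the same is true down to 150 Hz.

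\subsection{Required Signal-to-Noise Ratio}

Suppose that the detectors have equal, known and independent Gaussian noise. Suppose also that the line occupies $n_c$ independent time--frequency cells and is weak in each. Let $z$ be the pair of complex data in a cell, normalized to unit noise. For Hermitian $M$, the mean of $z^\dagger Mz-\tr M$ over the cells estimates $\tr(M\bar C)$, and Wick's theorem gives it the variance $\tr M^2/n_c$.

The excess-power detection thus has ${\rm SNR}=\sqrt{n_c/2}\,\tr\bar C$. We have $\tr W^2=0.958$, and the corresponding factors for $\Lambda$ are in Appendix~\ref{app:C}. The errors of the numerators of $R$ and $\Lambda$, in units of their denominators, are then
\begin{equation}
 \sigma_R=\frac{0.69}{\rm SNR},\qquad\sigma_\Lambda\le\frac{0.82}{\rm SNR}.\label{sigma}
\end{equation}
An unpolarized vector with small $q$ has $R=0.41$. At ${\rm SNR}\simeq5$ it is therefore expected to exclude every spin-2 state at $3\sigma$. At 100 Hz, ${\rm SNR}\simeq21$ suffices for any vector allowed by Eq.~\eqref{R1} with the reference speeds. The annual test is more demanding. A standard-halo scalar gives a $3\sigma$ departure from $\Lambda=0$ at ${\rm SNR}\simeq56$, and from $|\Lambda|\le0.015$ at ${\rm SNR}\simeq85$.

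\section{Summary and discussion}
\label{sec:summary}

We have shown that the two LIGO detectors separate spin-2 ULDM from the lower spins without knowledge of its polarization or of the shape of its velocity distribution. The test consists of the bounds \eqref{R2} and \eqref{R1} on a single ratio. Two detectors are the minimum at one epoch, and the threshold \eqref{fstar} cannot be lowered with day-averaged powers. We have also shown that the degeneracy between a scalar and a longitudinal vector~\cite{Manita} is broken over a year, as expressed by Eqs.~\eqref{L0} and \eqref{L1}.

The margin of the first test closes at both ends of its band, where calibration errors would dominate. The second test is conditional in several ways. It needs a nonzero flux through the ecliptic. It needs a bound on $F$ if the vector can have arbitrary polarization, and slow streams or a population bound to the Sun could invalidate that bound. Its exact formulas assume a circular orbit, ray propagation and a dominant finite-time signal. Equation~\eqref{err} is only a leading-order estimate of the corrections to the last assumption. Finally, we have treated the scalar force on the mirrors, but not the oscillation of the sizes of the optics.

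For future detectors, Eq.~\eqref{harm} reduces the first test at small $q$ to checking whether two finitely generated cones intersect. This could serve as one criterion in choosing the orientations of their arms.

\appendix

\section{Bound on the spatial term and its optimality}
\label{app:A}

The day average is invariant under rotations about $\hat{\bm z}$, so we choose $q_y=0$. The subscript $\perp$ denotes the $xy$ part of a vector. For the response \eqref{h1}, Eq.~\eqref{harm} becomes
\begin{equation}
 h^{(0)}=a_0\ve_z+ib_0\big(q_z\ve_z-\tfrac12q_x\ve_x\big),\qquad
 h^{(1)}=\tfrac12\big[a_1\ve_-+ib_1(q_z\ve_-+q_x\ve_z)\big].
\end{equation}
Replacing $a_1,b_1,\ve_-$ by $a_1^*,b_1^*,\ve_+$ gives $h^{(-1)}$. The harmonics $\pm2$ do not contribute to $\mathcal W$, because $(b_2,b_2)=0$. Table~\ref{tab} gives
\begin{equation}
 (b_0,a_0)\equiv c_0=-0.2281,\qquad(b_1,a_1)\equiv c_1-ic_2=0.2742-0.0086\,i .
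\end{equation}
Expanding $S\equiv\sum_k(h^{(k)},h^{(k)})$ with $(b_0,b_0)=0$ and Eq.~\eqref{const}, we get
\begin{align}
 S={}&A_\perp|\bm\ve_\perp|^2+A_z|\ve_z|^2-B\,|q_z\bm\ve_\perp+\bm q_\perp\ve_z|^2\nonumber\\
 &+q_x\im\big\{[(c_0+c_1)\ve_x+c_2\ve_y]\,\ve_z^*\big\}+\tfrac12c_2q_z\big(|\ve_-|^2-|\ve_+|^2\big).\label{S}
\end{align}
By the Cauchy--Schwarz inequality, the third term is at least $-Bq^2|\bm\ve|^2$. Likewise, the fourth is at least $-g|q_x||\bm\ve_\perp||\ve_z|$, where $g^2=(c_0+c_1)^2+c_2^2=0.0022$. The fifth is at least $-c_2|q_z||\bm\ve_\perp|^2$, because $|\ve_+|^2+|\ve_-|^2=2|\bm\ve_\perp|^2$. Write the first two terms as $A_\perp|\bm\ve|^2+(A_z-A_\perp)|\ve_z|^2$ and complete the square in $|\ve_z|$. This yields
\begin{equation}
 S\ge\left[A_\perp-Bq^2-c_2|q_z|-\frac{g^2q_x^2}{4(A_z-A_\perp)}\right]|\bm\ve|^2.
\end{equation}
Define $q_*$ as the positive root of
\begin{equation}
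 A_\perp-c_2q_*-Bq_*^2=0,\label{qstar}
\end{equation}
so that $q_*=3.066$. We have
\begin{equation}
 |q_z|\le\frac{q_*}2+\frac{q_z^2}{2q_*},\qquad
 \frac{g^2}{4(A_z-A_\perp)}=0.00056<\frac{c_2}{2q_*}=0.0014 .
\end{equation}
Therefore
\begin{equation}
 S\ge\left[A_\perp-\frac{c_2q_*}2-\Big(B+\frac{c_2}{2q_*}\Big)q^2\right]|\bm\ve|^2 .
\end{equation}
By Eq.~\eqref{qstar}, this is Eq.~\eqref{key} with $\lambda=A_\perp-c_2q_*/2$.

Next we prove Eq.~\eqref{trace}. Write $\|x\|^2=|x_\rH|^2+|x_\rL|^2$, and call the two terms of Eq.~\eqref{h1} $h_t$ and $h_s$. From Eq.~\eqref{harm},
\begin{equation}
 \overline{\|h_t\|^2}=\|a_0\|^2|\ve_z|^2+\tfrac12\|a_1\|^2|\bm\ve_\perp|^2\le1.382\,|\bm\ve|^2 .\label{ht}
\end{equation}
The Frobenius norm of $\Phi$ satisfies $|\Phi|^2=\frac32|\Phi_{zz}|^2+\sum_\pm(|\Phi_{\pm z}|^2+\frac14|\Phi_{\pm\pm}|^2)$. For the symmetric traceless part of $iq_i\ve_j$, it equals $\frac12q^2|\bm\ve|^2+\frac16|\bm q\cdot\bm\ve|^2\le\frac23q^2|\bm\ve|^2$. Hence
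\begin{equation}
 \overline{\|h_s\|^2}\le\max\big\{\tfrac32\|b_0\|^2,\|b_1\|^2,\tfrac14\|b_2\|^2\big\}\,|\Phi|^2\le0.588\,q^2|\bm\ve|^2 .\label{hs}
\end{equation}
Summing over waves and applying Minkowski's inequality gives Eq.~\eqref{trace}.

For optimality, take two circularly polarized waves of equal power with $\ve_z=0$. The first has $\bm q=-q_*\hat{\bm z}$ and $\ve_+=0$, and the second has $\bm q=q_*\hat{\bm z}$ and $\ve_-=0$. Their only harmonics are proportional to $x=a_1-iq_*b_1$ and to $x^*$, respectively, so $\bar C$ is real. Equations~\eqref{S} and \eqref{qstar} give $\mathcal W=0$ exactly. From $x=(2.088+2.291i,\,-2.366-1.170i)$ we find $\bar C_{\rH\rH}/\bar C_{\rL\rL}=1.38$.

This ratio lies between the value $0.058$ for $b_0$ and the value $1.52$ for $b_2$. A real symmetric matrix with $\mathcal W=0$ is determined by its diagonal. The same $\bar C$ is thus produced by a spin-2 mixture of the harmonic $0$ with equal amounts of the harmonics $\pm2$.

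\section{Solar focusing in the standard halo}
\label{app:B}

Let $\chi$ be the angle between $\bm v$ and $\hat{\bm r}$, and put $s=1-\cos\chi$ and $b=u^2/v^2$. Then $N=(s+2b)/\sqrt{s^2+4bs}$, and
\begin{equation}
 \int_0^s(N-1)\,ds'=\sqrt{s^2+4bs}-s\le2b .\label{cum}
\end{equation}
Thus $\int d\Omega\,v^2(N-1)\le4\pi u^2$. We use $p\le(\pi v_0^2)^{-3/2}e^{-(v-V)^2/v_0^2}$ and extend the speed integral to the real line. This gives
\begin{equation}
 F\le\frac{4u^2}{v_0^2},\qquad\langle(N-1)v^2\rangle\le\frac{4u^2}{v_0^2}\Big(V^2+\frac{v_0^2}2\Big).\label{crude}
\end{equation}

The bound on $F$ can be improved because the wind is inclined to the ecliptic. By Eq.~\eqref{cum}, the region $s>8b$ contributes at most $(10-\sqrt{96})b<0.102\,(2b)$ to the integral over $s$. In the remaining region $v\sin\chi\le4u$. There we average $p$ over the azimuth around $\hat{\bm r}$ and over opposite points of the orbit. With $V_r=\bm V\cdot\hat{\bm r}$, the result is at most
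\begin{equation}
 (\pi v_0^2)^{-3/2}\,e^{-(v^2+V^2)/v_0^2}\cosh\!\Big(\frac{2vV_r}{v_0^2}\Big)\,I_0\Big(\frac{8uV}{v_0^2}\Big),
\end{equation}
where $I_0$ is the modified Bessel function. Integrating over $v$ and using $V^2-V_r^2\ge V_n^2$, we obtain
\begin{equation}
 F\le\frac{2u^2}{v_0^2}e^{-V_n^2/v_0^2}I_0\Big(\frac{8uV}{v_0^2}\Big)+0.102\,\frac{4u^2}{v_0^2}\le0.0218+0.0075<0.03 .
\end{equation}
Equation~\eqref{L1} then gives the spin-1 part of Eq.~\eqref{gap}.

For spin-0, orient $\hat{\bm n}$ so that $V_n>0$. The weight $(N+y)/2$ is at least one and is even in $v_n$. Also, $p$ is larger at a velocity with $v_n>0$ than at its mirror image in the ecliptic. Pairing the two gives $\langle v_n(N+y)/2\rangle\ge V_n$. By Eq.~\eqref{crude}, the denominator of Eq.~\eqref{L0} is at most
\begin{equation}
 V^2+\tfrac32v_0^2+\frac{4u^2}{v_0^2}\Big(V^2+\frac{v_0^2}2\Big)+3u^2(1+F)<1.35\times10^5\ ({\rm km/s})^2 .
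\end{equation}
Since $uV_n=5960\ ({\rm km/s})^2$, we conclude that $|\Lambda|\ge0.044$.

\section{Estimator for the annual harmonic}
\label{app:C}

For the finite-time signal, the rows $a_0,a_1$ of Table~\ref{tab} give
\begin{equation}
 \tr P=0.868\,\bar C_{\rH\rH}+0.632\,\bar C_{\rL\rL}
\end{equation}
for every polarization. To obtain the numerator of $\Lambda$, put $\Gamma=\frac12\bm D_\rH\cdot\bm D_\rL=-0.0296$ and
\begin{equation}
 Z=\frac12\begin{pmatrix}-\Gamma&1\\1&-\Gamma\end{pmatrix},\qquad G^{ij}(\varphi)=\sum_{IJ}Z_{IJ}D_I^iD_J^j .
\end{equation}
The tensor $G$ is symmetric and traceless, and $\tr(ZC)=G^{ij}P_{ij}$.

Under rotations about $\hat{\bm z}$, symmetric traceless tensors split into parts $k=0,1,2$ of real dimensions $d_k=1,2,2$. The $k$th part rotates through the angle $k\varphi$. The parts of $G$ have $|G_k|^2=0.463,\,0.651,\,0.883$, so none vanishes. Let $K_{ij}=\frac12(\hat n_i\hat e_j+\hat e_i\hat n_j)$ and define the filter
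\begin{equation}
 Q(\theta,\varphi)=\sum_{k=0}^2\frac{d_k\,G_k^{ij}(\varphi)K_{ij}(\theta)}{|G_k|^2}.
\end{equation}
Orthogonality of the harmonics gives $\overline{QG}=K$. The numerator of Eq.~\eqref{Lambda} is therefore $\langle\overline{Q\tr(ZC)}\rangle_\theta$.

The same orthogonality gives $\overline{Q^2}=\sum_kd_k|K_k|^2/|G_k|^2$. Here $|K_0|^2=\frac32\hat n_z^2\hat e_z^2$, $|K_1|^2=\frac12(\hat n_z^2+\hat e_z^2)-2\hat n_z^2\hat e_z^2$ and $\sum_k|K_k|^2=\frac12$. For an obliquity of $23.44^\circ$, $\overline{Q^2}$ has annual mean $1.39$ and never exceeds $1.22^2$. Combining this mean with $\tr Z^2=0.500$ and Eq.~\eqref{ht} gives $\sigma_\Lambda$ in Eq.~\eqref{sigma}.

We finally derive the estimates \eqref{err}, taking $\bm w=\bm v-u\hat{\bm e}$. Since $Q$ changes sign after half a year, the contribution of a spin-1 wave evaluated at the constant vector $\bm q'=\kappa\bm v$ averages to zero. The difference in $h^\dagger Zh$ between $\bm q$ and $\bm q'$ is
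\begin{equation}
 \re\,[2h_t+h_s(\bm q+\bm q')]^\dagger Z\,h_s(\bm q-\bm q') .
\end{equation}
At every time $\|h_t\|\le1.44|\bm\ve|$ and $\|h_s(\bm q)\|\le\sqrt2\,q|\bm\ve|$, and the operator norm of $Z$ is $0.515$. Also, $|\bm q-\bm q'|=\kappa u$, and the mean of $|\bm q+\bm q'|$ is at most $2q_{\rm rms}$. The Cauchy--Schwarz inequality in $\varphi$ and Eq.~\eqref{hs} then bound the shift of $\Lambda$ by
\begin{equation}
 1.22\times0.515\times0.767\,\kappa u\,(2.88+2.83\,q_{\rm rms})\le1.4\,\kappa u\,(1+q_{\rm rms}).
\end{equation}
The annual part of the baseline phase is at most $mdu$, and $|h_{t,\rH}h_{t,\rL}|\le1.04|\bm\ve|^2$. This adds at most $1.3\,mdu$.

For real polarizations $h_t$ is real and $h_s$ is imaginary, so the terms linear in $\kappa$ and in $d$ vanish. This applies in particular to spin-0. There $h_s$ is quadratic in $\bm w$, which doubles the remaining coefficient at first order in $u$. The denominator of $\Lambda$ receives a relative correction of order $q_{\rm rms}$, or $q_{\rm rms}^2$ for real polarizations. Products of these effects with solar deflection are not included.

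\end{document}
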